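\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\eps{\varepsilon}
\def\M{\mathfrak{M}}
\def\II{\mathfrak{I}}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\NN{\mathcal{N}}
\def\Max{\mathop{\textup{Max}}\limits}
\DeclareMathOperator{\ud}{ud}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[The ultra-discrete limit when leading terms cancel]{What is the ultra-discrete limit when the leading terms cancel?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasman and Lafortune showed that the ultra-discrete limit of a sum of exponentials with arbitrary signs is given by the usual ``Max'' formula when a certain number $D$ is non-zero, and asked for its value otherwise. We give the value, using a finite list of numbers $D_k$ in place of $D$. Our main result is that boundedly many such lists suffice for a whole lattice. For $N$ exponentials whose exponents are affine in $n\in\Z^r$ and depend arbitrarily on $\eps$, the limit (along a subsequence, if necessary) is given exactly, for every $n$ and all coefficients, by at most $1+d+\cdots+d^r$ corrected Max formulas, where $d=\binom N2$. One of these holds off a hypersurface of degree at most $d$, and this degree is optimal. We apply the method to ordinary difference equations, to the Hirota Bilinear Difference Equation and to Riemann theta functions with arbitrary complex phases.
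\end{abstract}

\maketitle

\section{Introduction}

Soliton cellular automata are obtained from integrable difference equations by the ultra-discrete limit of \cite{TTMS}. The basic step is to replace a sum
\begin{equation}
\tau=\sum_{i=1}^N\gamma_ix_i,\qquad x_i=e^{w_i^\eps/\eps},\qquad \lim_{\eps\to0^+}w_i^\eps=M_i\in\R,
\label{tau}
\end{equation}
by the limit of $\eps\ln|\tau|$. For positive $\gamma_i$ the result is $\M=\Max(M_1,\ldots,M_N)$. Kasman and Lafortune \cite[Theorem 2.1]{KL} proved that the same is true for non-zero complex $\gamma_i$ in two cases. Either the set $\II=\{i\mid M_i=\M\}$ has one element, or the limits $\mu_i=\lim(w_i^\eps-\M)/\eps$ are finite for $i\in\II$ and
$$
D=\sum_{i\in\II}\gamma_ie^{\mu_i}\neq0.
$$
Their paper ends with the problem of finding the limit in the remaining cases.

We solve this problem in two stages. Theorem~\ref{single} treats one sum with non-oscillating exponents. It computes the limit explicitly, and so gives a necessary and sufficient condition for it to equal $\M$. A solution of a difference equation, however, consists of infinitely many sums, one for each lattice point, and each could in principle cancel in its own way. Our main result, Theorem~\ref{main}, shows that this does not happen. The limit is given at all lattice points and for all coefficients by a number of formulas that is polynomial in $N$ when the dimension is fixed. The bound does not involve the exponents, which need not even be continuous in $\eps$. Sections~\ref{sec:ord} and \ref{sec:hbde} apply this to difference equations. Section~\ref{sec:theta} extends the finiteness statement to the infinite sums that define theta functions.

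Several lines of earlier work bear on these results. Signs can be handled by changing the ultra-discrete variables \cite{IGRS} or by adding parity variables \cite{MIMS}, but signs alone do not determine the size of a sum whose leading terms cancel. The limit has been interpreted as a non-archimedean valuation in \cite{Mat,Or1,Or2}, and we use this idea throughout. The difficulty of controlling cancellation for all times at once is pointed out at the end of \cite{Or1}. The mechanism behind Theorem~\ref{single} is classical: it is P\'olya's factorization \cite{Pol}, whose use for asymptotic expansions is developed in \cite{Gra}.

The results closest to Theorem~\ref{main} concern function fields of one variable. There, Wronskians bound the depth of cancellation in a sum \cite{BM,Vol}; see also \cite{CGKPS}. Fuchs and Heintze \cite{FH} deduced that the valuation of a non-degenerate linear recurrence eventually stays within a constant of the expected value. Fuchs and Noubissie \cite{FN} extended this to several lattice variables, under an independence condition on the bases. These results are inequalities, with constants that depend on the genus and on the number of zeros and poles. We borrow the Wronskian, but use its degree in the \textit{lattice variable}. This yields exact values, needs no function field or independence condition, and gives a bound depending only on $N$ and the dimension.

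\subsection{Notation}

A superscript $\eps$ marks a function of $\eps$ defined for small $\eps>0$, and a prime is $d/d\eps$. We write
$$
\ud f=\lim_{\eps\to0^+}\eps\ln|f|,
$$
allowing infinite values, with $\ud0=\Max\emptyset=-\infty$. A cube of side $L$ in $\Z^r$ is a translate of $\{1,\ldots,L\}^r$.

\subsection{An Example on a Lattice}\label{sec:pell}

Let $q=e^{-1/\eps}$, and for $(m,n)\in\Z^2$ let
$$
\tau=e^{mq}+e^{-mq}-2e^{nq}-2e^{-nq}-e^{q}-e^{-q}+4.
$$
This has the form \eqref{tau} with all $M_i=\mu_i=0$, and $D=0$ at every lattice point. We have
$$
\tau=(m^2-2n^2-1)q^2+\tfrac1{12}(m^4-2n^4-1)q^4+O(q^6).
$$
Where the first coefficient vanishes, the second equals $n^2(n^2+2)/6$. Hence $\ud\tau=-2$ off the conic $m^2-2n^2=1$, and $\ud\tau=-4$ at the solutions of this Pell equation with $n\ne0$. At $(\pm1,0)$ the sum is identically zero. Only three values occur, but the places where they occur are not described by linear inequalities. This is why algebraic varieties appear in Theorem~\ref{main}.

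\section{The Limit of a Single Sum}

A \textit{Hardy field} is a field of germs at $0^+$ of real functions which is closed under differentiation; we require it to contain $\R(\eps)$. For example, the germs built from $\eps$ by real algebraic operations, $\exp$ and $\ln$ form one. A non-zero element of a Hardy field has constant sign near $0$ and has a limit in $[-\infty,\infty]$. Every Hardy field lies in one that is closed under $\exp$ and $\ln|\cdot|$ \cite{Ros}. In this section the $w_i^\eps$ belong to such a field $H$. Then $\ud f$ exists for all $f\in H+iH$.

Define operators $T_k$ recursively, starting from $T_1f=f$. Suppose that $T_k$ has been defined and kills $x_1,\ldots,x_{k-1}$. If it kills every $x_i$, put $\rho=k-1$ and stop. Otherwise renumber $x_k,\ldots,x_N$ so that $p_k=T_kx_k$ is non-zero and all the ratios $T_kx_i/p_k$ are bounded, and put
$$
T_{k+1}f=p_k\left(\frac{T_kf}{p_k}\right)',\qquad
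\Lambda_k=\ud p_k,\qquad
D_k=\sum_{i=k}^N\gamma_i\lim_{\eps\to0^+}\frac{T_kx_i}{p_k}.
$$
Since $T_k$ is monic of order $k-1$, these are given in terms of Wronskians by
$$
\Lambda_k=\ud\frac{W(x_1,\ldots,x_k)}{W(x_1,\ldots,x_{k-1})},\qquad
D_k=\lim_{\eps\to0^+}\frac{W(x_1,\ldots,x_{k-1},\tau)}{W(x_1,\ldots,x_k)}.
$$

\begin{theorem}\label{single}
We have $\M=\Lambda_1\ge\Lambda_2\ge\cdots\ge\Lambda_\rho$, and for all $\gamma\in\C^N$
$$
\ud\tau=\Max\{\Lambda_k\mid D_k\ne0\}.
$$
In particular, $\ud\tau=\M$ if and only if $D_k\neq0$ for some $k$ with $\Lambda_k=\M$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}
f\in H+iH\ \hbox{ and }\ f\to0\qquad\Longrightarrow\qquad \ud f'=\ud f\le0.
\label{hop}
\end{equation}
By taking real and imaginary parts we may assume that $f$ is real and non-zero. Then $f'$ has constant sign, so $|f(\eps)|=\int_0^\eps|f'|$. Integrability forces $\ud f'\le0$, and clearly $\ud f\le0$. If $\ud f'<a<0$, then $|f|\le\eps e^{a/\eps}$ for small $\eps$. This proves $\ud f\le\ud f'$. If $a<\ud f'$ and $0<\delta<1$, integration over $[\delta\eps,\eps]$ gives $|f|\ge(1-\delta)\eps e^{a/(\delta\eps)}$ for small $\eps$. This proves the reverse inequality.

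The choice of $x_1$ gives $\Lambda_1=\M$. Applying \eqref{hop} to $T_kx_{k+1}/p_k$ minus its limit gives $\Lambda_{k+1}\le\Lambda_k$. Now $T_k\tau/p_k\to D_k$. If $D_k\neq0$, it follows that $\ud T_k\tau=\Lambda_k$. If $D_k=0$, then \eqref{hop} gives $\ud T_k\tau=\ud T_{k+1}\tau$. As $T_1\tau=\tau$ and $T_{\rho+1}\tau=0$, the formula follows.
\end{proof}

In the two cases treated in \cite{KL} one has $D_1=\gamma_1$ and $D_1=e^{-\mu_1}D$ respectively.

\subsection{Two Examples with $D=0$}

Both of the following are listed in \cite{KL} as lying beyond the reach of the theorem there. In the first, $\tau=x_1-4x_2$ with
$$
x_1=e^{a/\eps}\left(e^{-b/\eps}+\sqrt{8+e^{-2b/\eps}}\right)^2,\qquad x_2=2e^{a/\eps},\qquad b>0.
$$
Here $x_2/x_1=\frac14\bigl(1-e^{-b/\eps}/\sqrt2+\cdots\bigr)$. So $D_1=0$ and $D_2=-4$, and the limit is $\Lambda_2=a-b$.

In the second, $\tau=x_1-x_2+x_3$ with $w_1^\eps=\sin(2\eps)/\eps$, $w_2^\eps=2\sin(\eps)/\eps$ and $w_3^\eps=1$. Now $x_2/x_1=e^{\eps+O(\eps^3)}$, so $D_1=0$, $D_2=-1$ and $\Lambda_2=\Lambda_1=2$. This explains why the Max formula survives the cancellation.

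\section{The Limit on a Whole Lattice}

We now drop all regularity assumptions. Let $w_{ij}^\eps$ ($1\le i\le N$, $0\le j\le r$) be \textit{arbitrary} complex functions whose real parts have finite limits $M_{ij}$. For $n\in\Z^r$ put
$$
x_i(n)=\exp\frac{w_{i0}^\eps+\sum_{j=1}^r n_jw_{ij}^\eps}{\eps},\qquad
M_i(n)=M_{i0}+\sum_{j=1}^rn_jM_{ij},
$$
and let $\tau(n)=\sum_i\gamma_ix_i(n)$.

In this generality the limit need not exist, as one sees from $x_2-x_1$ with $w_1^\eps=0$ and $w_2^\eps=\eps e^{-(2+\sin(1/\eps))/\eps}$. The theorem is therefore stated along subsequences. It gives the true limit whenever there is one.

\begin{theorem}\label{main}
Let $d=\binom N2$. Every sequence $\eps\to0^+$ has a subsequence along which the following holds. There are functions $\chi_i(n)=\kappa_{i0}\kappa_{i1}^{n_1}\cdots\kappa_{ir}^{n_r}$ with $\kappa_{ij}\in\C^*$, and there are at most $1+d+\cdots+d^r$ sets
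$$
Z^\circ=\{n\in Z\cap\Z^r\mid Q(n)\ne0\}
$$
which cover $\Z^r$, with these properties.
\begin{enumerate}
\item[i.] Each $Z\subset\C^r$ is an irreducible variety, and its $Q$ is a polynomial of degree at most $d$ which is not identically zero on $Z$. One of the $Z$ is $\C^r$, and the degrees of those of codimension $k$ add up to at most $d^k$.
\item[ii.] For each $Z^\circ$ there are at most $N$ functions $\Lambda_k(n)=M_{i_k}(n)-c_k$ with $c_k\in[0,\infty]$, and polynomials $p_{ik}\in\C[n]$, such that for all $n\in Z^\circ$ and all $\gamma\in\C^N$
\begin{equation}
\begin{gathered}
\ud\tau(n)=\Max\{\Lambda_k(n)\mid D_k(n)\ne0\},\\
D_k(n)=\sum_{i=1}^N\gamma_i\chi_i(n)p_{ik}(n).
\end{gathered}
\label{formula}
\end{equation}
\end{enumerate}
\end{theorem}

Neither the subsequence nor any of $Z$, $Q$, $\chi_i$, $\Lambda_k$, $p_{ik}$ depends on $\gamma$. The coefficients may therefore vary with $n$ in any way.

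\begin{proof}
\textit{Step 1: a field of series.}
Fix a non-principal ultrafilter $\UU$ on the given sequence. Let $K$ be the field of complex functions on the sequence, where two functions are identified if they agree on a set in $\UU$. It is algebraically closed and has the cardinality of the continuum. The bounded functions form a valuation ring $\OO$, whose residue map onto $\C$ is the limit along $\UU$. Let $v:K^*\to G=K^*/\OO^*$ be the valuation, written additively. Thus $v(f)>v(g)$ means that $f/g\to0$ along $\UU$.

Until Step 5 we take $\ud$ along $\UU$. Then $\ud f=\ell(v(f))$ for a non-increasing map $\ell:G\to[-\infty,\infty]$. This map satisfies $\ell(0)=0$, and $\ell(s+s')=\ell(s)+\ell(s')$ whenever $\ell(s)$ is finite.

For a ring $R$, let $R((t^G))$ be the ring of Hahn series $y=\sum_{s\in G}y_st^s$ with $y_s\in R$ and well-ordered support. The valuation of a series is its least exponent. We use Kaplansky's theorem \cite[Theorem 5]{Kap}: a valued field of residue characteristic zero has a maximal immediate extension which is unique up to isomorphism of valued fields over it. Since $\OO^*$ is divisible, $v$ has a multiplicative section $s\mapsto t^s$. Both $K$ and the maximal field $\C((t^G))$ are immediate extensions of $\C(t^s:s\in G)$. So we may regard $K$ as a valued subfield of $\C((t^G))$, with the constants $\C$ fixed.

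The group $G$ is a $\Q$-vector space of dimension at most the continuum, so there is an injective additive map $\phi:G\to\C$. For any $\C$-algebra $R$, the formula
$$
\partial\sum y_st^s=\sum\phi(s)y_st^s
$$
defines an $R$-linear derivation of $R((t^G))$.

Write $e^{w_{ij}^\eps/\eps}=\kappa_{ij}t^{v_{ij}}(1+\eta_{ij})$ with $\kappa_{ij}\in\C^*$ and $v(\eta_{ij})>0$. Then
\begin{equation}
x_i(n)=\chi_i(n)\,t^{v_i(n)}E_i(n),
\label{expand}
\end{equation}
where
$$
v_i(n)=v_{i0}+\sum_{j=1}^rn_jv_{ij},\qquad
E_i=(1+\eta_{i0})\prod_{j=1}^r\ \sum_{k\ge0}\binom{n_j}{k}\eta_{ij}^k.
$$
By Neumann's lemma \cite{Neu}, the supports of the powers of a series of positive valuation have a well-ordered union, and each exponent occurs in finitely many of them. Hence $E_i\in\C[n]((t^G))$, and its leading term is $1$. Moreover
\begin{equation}
\partial E_i=\left(\frac{\partial\eta_{i0}}{1+\eta_{i0}}+\sum_{j=1}^rn_j\frac{\partial\eta_{ij}}{1+\eta_{ij}}\right)E_i,
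\label{logder}
\end{equation}
because each coefficient of this identity is polynomial in $n$ and the identity holds on $\Z^r$. We extend $\phi(v_i(n))$ to $\C^r$ as a polynomial of degree at most one.

\smallskip
\textit{Step 2: a degree bound.}
Let $Z\subset\C^r$ be irreducible. Let $y_1,\ldots,y_\rho$ be series of the form $t^hE_i$ with $h\in G$. Restrict their coefficients $y_{i,s}$ to $Z$, and suppose that the resulting series are linearly independent over $\C(Z)$. By Gaussian elimination, the non-zero elements of their span have exactly $\rho$ valuations $s_1<\cdots<s_\rho$. We claim that
$$
\Delta=\det(y_{i,s_k})_{i,k=1}^\rho
$$
\textit{is not identically zero on $Z$, and agrees on $Z$ with a polynomial of degree at most $\binom\rho2$.} No such bound is available for the individual entries.

The span has a basis $e_1,\ldots,e_\rho$ in which $e_k$ has leading term $t^{s_k}$ and has no term $t^{s_l}$ for $l\ne k$. Every $y$ in the span satisfies
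\begin{equation}
y=\sum_ky_{s_k}e_k.
\label{echelon}
\end{equation}
So $\Delta\neq0$, and the Wronskians with respect to $\partial$ satisfy
$$
W(y_1,\ldots,y_\rho)=\Delta\,W(e_1,\ldots,e_\rho).
$$
The leading coefficient of $W(e_1,\ldots,e_\rho)$ is $\prod_{k<l}(\phi(s_l)-\phi(s_k))$, a non-zero complex number. Up to this constant, $\Delta$ is the leading coefficient of $W(y_1,\ldots,y_\rho)$.

By \eqref{logder}, $\partial y_i=B_{i1}y_i$, where $B_{i1}\in\C((t^G))[n]$ has degree at most one in $n$. Hence $\partial^ay_i=B_{ia}y_i$, where $B_{i0}=1$ and $B_{i,a+1}=\partial B_{ia}+B_{i1}B_{ia}$. By induction $B_{ia}$ has degree at most $a$. Thus
$$
W(y_1,\ldots,y_\rho)=y_1\cdots y_\rho\,\det(B_{ia})_{1\le i\le\rho,\ 0\le a<\rho},
$$
and the determinant has degree at most $0+1+\cdots+(\rho-1)=\binom\rho2$ in $n$. The product $y_1\cdots y_\rho$ has leading coefficient $1$. So the leading coefficient of the Wronskian is the first coefficient of this determinant that is not identically zero on $Z$. This proves the claim.

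\smallskip
\textit{Step 3: the formula on one variety.}
Let $Z$ be irreducible and contain a lattice point. Put $i$ and $i'$ in the same class if $\phi(v_i(n))-\phi(v_{i'}(n))$ is constant on $Z$. Since $\phi$ is injective, $v_i(n)-v_{i'}(n)$ is then constant on $Z\cap\Z^r$. In each class $C$ choose an index $i_C$ for which $v_i$ is least on $Z\cap\Z^r$. For $i\in C$ put
$$
h_i=v_i(n)-v_{i_C}(n)\ge0\quad(n\in Z\cap\Z^r),\qquad y_i=t^{h_i}E_i.
$$
Choose among the $y_i$ with $i\in C$ a basis of their span over $\C(Z)$, and let $\rho_C$ be its size. Step 2 supplies a set $S_C$ of $\rho_C$ non-negative valuations, series $e_{C,s}$ for $s\in S_C$, and a polynomial $\Delta_C$ of degree at most $\binom{\rho_C}2$. Order the classes and define
$$
Q=\prod_C\Delta_C\ \prod_{C<C'}\ \prod_{s\in S_C,\ s'\in S_{C'}}\phi\bigl(v_{i_C}(n)+s-v_{i_{C'}}(n)-s'\bigr).
$$
The linear factors are non-constant on $Z$ by the definition of the classes. As $Z$ is irreducible, $Q$ is not identically zero on it. Also
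$$
\deg Q\le\sum_C\binom{\rho_C}2+\sum_{C<C'}\rho_C\rho_{C'}=\binom{\sum_C\rho_C}{2}\le d.
$$

Let $n\in Z^\circ$. By \eqref{echelon} and Cramer's rule, $e_{C,s}$ is a combination of the $y_i$ with coefficients in $\C[Z][1/\Delta_C]$. It can therefore be evaluated at $n$, and its leading term is still $t^s$. By \eqref{expand},
$$
f_{C,s}(n)=t^{v_{i_C}(n)}e_{C,s}(n)
$$
is a complex linear combination of the $x_i(n)$, and so is a function of $\eps$. From \eqref{echelon} we get
\begin{equation}
x_i(n)=\chi_i(n)\sum_{s\in S_C}y_{i,s}(n)f_{C,s}(n)\qquad(i\in C).
\label{basis}
\end{equation}
The valuations $v_{i_C}(n)+s$ of the $f_{C,s}(n)$ are pairwise distinct, because $Q(n)\neq0$. So the limit of any linear combination of these functions is the largest limit among those that occur in it.

Let $k$ run over the pairs $(C,s)$, of which there are at most $N$. Put
$$
\Lambda_k(n)=\ud f_{C,s}(n)=M_{i_C}(n)+\ell(s),
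$$
and let $p_{ik}=y_{i,s}$ for $i\in C$ and $p_{ik}=0$ otherwise. Then $\ell(s)\le0$ and $\tau(n)=\sum_kD_k(n)f_k(n)$. This proves \eqref{formula} along $\UU$.

\smallskip
\textit{Step 4: counting the varieties.}
Apply Step 3 to $\C^r$. Whenever it has been applied to $Z$, apply it again to each irreducible component of $Z\cap\{Q=0\}$ which contains a lattice point. These components have dimension $\dim Z-1$. By B\'ezout's theorem \cite[I.7.7]{Har}, their degrees add up to at most $d\deg Z$. When $Z$ is a point, $Q$ does not vanish there and the process stops. The resulting sets $Z^\circ$ cover $\Z^r$ and satisfy (i), which also bounds their number.

\smallskip
\textit{Step 5: removing the ultrafilter.}
For each $Z^\circ$ and each $n\in Z^\circ$, formula \eqref{formula} follows for all $\gamma$ from finitely many statements that do not involve $\gamma$. They are the identities \eqref{basis}, the non-vanishing of the $f_k(n)$, the limits $f_k(n)/f_l(n)\to0$ for $v(f_k(n))>v(f_l(n))$, and the limits $\eps\ln|f_k(n)|\to\Lambda_k(n)$. Taken over all $n$, these say that countably many sets $U_1,U_2,\ldots$ belong to $\UU$. Each intersection $U_1\cap\cdots\cap U_m$ is infinite, so there is a subsequence whose $m$th term lies in it. Along this subsequence all the statements hold in the ordinary sense.
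\end{proof}

\begin{corollary}\label{bounded}
Along a suitable subsequence the following hold for all $n$ and $\gamma$.
\begin{enumerate}
\item[i.] The limit $\ud\tau(n)$ is $-\infty$ or is the value at $n$ of one of at most $N(1+d+\cdots+d^r)$ fixed affine functions.
\item[ii.] If no non-empty subsum of $\tau(n)$ has limit $-\infty$, then $\ud\tau(n)$ is at least $\Max_iM_i(n)-c$, where the constant $c$ does not depend on $n$ or $\gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first part is immediate. For the second, apply the theorem to each subset of the terms in turn, and let $c^*\geq 0$ bound all the finite $c_k$ that arise. Given $n$, order the terms so that $M_1(n)\ge\cdots\ge M_N(n)$. Let $j$ be the first index with $M_j(n)-M_{j+1}(n)>c^*$, or $j=N$ if there is none. The sum of the first $j$ terms has limit at least $M_j(n)-c^*$, and each remaining term has a smaller limit. Hence $\ud\tau(n)\ge M_j(n)-c^*\ge M_1(n)-Nc^*$.
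\end{proof}

Steps 2--4 work for Hahn series over any algebraically closed field of characteristic zero whose additive group contains a copy of $G$. By Kaplansky's theorem, every valued field of residue characteristic zero embeds in such a field of series. So over any such valued field, the finite valuations of $\sum_{i=1}^Na_i\lambda_{i1}^{n_1}\cdots\lambda_{ir}^{n_r}$ are given by at most $N(1+d+\cdots+d^r)$ affine functions of $n$. This includes the function fields of \cite{FH,FN}. The statement is false in positive residue characteristic, since the $3$-adic valuation of $4^n-1$ is $1+v_3(n)$.

\subsection{An Example where the Degree $d$ is Needed}

Take $r=1$ and $b_i=2^i$, and let
$$
x_i(n)=\exp\left(\frac{b_in-b_i^2}{\eps}+b_ie^{-1/(2\eps)}\right).
$$
Suppose that \eqref{formula} holds off the zeros of a non-zero polynomial $Q$. Taking $\gamma$ to be a unit vector shows that each $M_i$ agrees with some $\Lambda_k$ at infinitely many $n$. So the $\Lambda_k$ are exactly $M_1,\ldots,M_N$, which take integer values. But for $i\neq j$ and $n=b_i+b_j$ we have $\ud(x_i-x_j)=b_ib_j-\frac12$. Thus $Q$ vanishes at these $\binom N2$ distinct points, and the bound on its degree cannot be lowered for any $N$.

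\section{Application: Ordinary Difference Equations}\label{sec:ord}

For the usual choices of parameters in a difference equation, no subsequence is needed.

\begin{definition}
A field $\F\supset\C$ of germs at $0^+$ of complex functions is admissible if $\ud f$ exists and is finite for every non-zero $f\in\F$.
\end{definition}

The basic example is the field of quotients of finite sums $\sum\gamma_ie^{a_i/\eps}$ with $a_i\in\R$. Let $A_1,\ldots,A_r$ ($r\geq1$) be commuting invertible $N\times N$ matrices over an admissible field $\F$. Let $\alpha$ be a row vector and $\beta$ a column vector over $\F$, and put
\begin{equation}
x(n)=\alpha A_1^{n_1}\cdots A_r^{n_r}\beta,\qquad u(n)=\ud x(n).
\label{matrix}
\end{equation}
For $r=1$ this includes every solution over $\F$ of a linear difference equation of order $N$ with coefficients independent of $n$. We allow $r>1$ for use in the next section.

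\begin{theorem}\label{ord}
Suppose that $x$ is not identically zero.
\begin{enumerate}
\item[i.] The function $u$ is given at every lattice point by the formulas of Theorem~\ref{main} for a sum of at most $N^r$ terms, whose coefficients $\gamma_i$ are monomials in $n$.
\item[ii.] Suppose also that the eigenvalues of each $A_j$ are positive for small $\eps$. Then there is a function $U$, the Max of at most $N$ affine functions, such that $u\le U$ everywhere and $u=U$ at all but at most $r(N-1)L^{r-1}$ points of any cube of side $L$.
\end{enumerate}
In particular, for $r=1$ there are at most $N-1$ exceptions in all of $\Z$ in case \textup{(ii)}.
\end{theorem}

\begin{proof}
Embed $\F$ in the field $K$ of Step 1, and let $\overline\F$ be its algebraic closure there. In the minimal polynomial of $z\in\overline\F^*$, evaluated at $z$, two terms must have the same valuation. So $\ud z$ is finite. Since $x(n)\in\F$, its limit along $\UU$ is its true limit.

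On a joint generalized eigenspace of dimension $m$ with eigenvalues $\lambda=(\lambda_1,\ldots,\lambda_r)$, the matrix $A_j^{n_j}$ is $\lambda_j^{n_j}$ times a polynomial in $n_j$ of degree less than $m$. Write $\lambda^n=\prod_j\lambda_j^{n_j}$. Then $x(n)$ is a sum of at most $\sum m^r\le N^r$ terms, each a monomial in $n$ times $a\lambda^n$ with $a\in\overline\F^*$. Steps 1--4 apply to these terms and prove (i).

For (ii), group the eigenspaces into classes $C$ according to the vector $(v(\lambda_1),\ldots,v(\lambda_r))$. Let $N_C$ be the total dimension of a class, and let $\lambda_C$ be one of its joint eigenvalues. Then $x(n)=\sum_C\lambda_C^n\sigma_C(n)$. In each variable, $\sigma_C$ satisfies a monic recurrence of order $N_C$ whose roots are units of $\OO$ with positive residues. Discard the classes with $\sigma_C\equiv0$, and let $q$ classes remain.

The recurrences can be run in both directions over $\OO$. So every value of $\sigma_C$ is an $\OO$-linear combination of finitely many of its values, and there is a value $b_C$ of least valuation. Put
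$$
V_C(n)=v(b_C\lambda_C^n),\qquad U(n)=\Max_C\ \ud(b_C\lambda_C^n).
$$
Then $u\le U$. Equality holds at $n$ if the minimum of the $V_C(n)$ is attained once and none of the residues $\bar\sigma_C(n)\in\C$ of $\sigma_C(n)/b_C$ is zero. We count the points where one of these conditions fails.

On a line parallel to an axis, $\bar\sigma_C$ solves a recurrence of order $N_C$ with positive roots. By Rolle's theorem, applied to its real or imaginary part, it vanishes on the whole line or has at most $N_C-1$ zeros there \cite[Part V, No.~75]{PS}. It is not identically zero on $\Z^r$, and we claim that it has at most $r(N_C-1)L^{r-1}$ zeros in the cube. Choose a hyperplane $n_r=\hbox{const}$ on which it is not identically zero. By induction on $r$, at most $(r-1)(N_C-1)L^{r-2}$ of the lines through the cube in the $r$th direction meet this hyperplane in a zero. Each of the others contains at most $N_C-1$ zeros, which proves the claim.

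If two of the $V_C$ attain the minimum at $n$, their slopes differ in some direction $j$. The one with the greater slope never attains the minimum further along the line through $n$ in that direction. So each line accounts for at most $q-1$ ties, and the cube contains at most $r(q-1)L^{r-1}$. Finally, $\sum_C(N_C-1)+q-1\le N-1$.
\end{proof}

Part (i) determines where $u$ satisfies any given autonomous equation built from Max and affine expressions in its shifts. That set is a finite Boolean combination of half-spaces and zero sets of exponential polynomials which do not involve $\eps$.

\subsection{Examples}

The equation
$$
x_{n+1}-2e^{b/\eps}x_n+(e^{2b/\eps}-e^{2c/\eps})x_{n-1}=0
$$
is studied in \cite[Section 3.1]{KL}. For $b>c$, consider its solution
$$
x_n=(e^{b/\eps}+e^{c/\eps})^n-(e^{b/\eps}-e^{c/\eps})^n.
$$
Here $D=0$ for every $n$, and the uncorrected formula $nb$ is always wrong. The corrected formula is $U(n)=(n-1)b+c$, which fails only at $n=0$.

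The number $N-1$ is optimal for every $N$. Indeed, one can choose $\gamma\neq0$ so that $x_n=\sum_{k=1}^N\gamma_kk^n$ vanishes at $N-1$ prescribed integers.

\section{Application: Hirota Bilinear Difference Equation}\label{sec:hbde}

For a function on $\Z^4$, let subscripts denote unit shifts in the corresponding directions. The equation is
$$
a_1x_{12}x_{34}+a_2x_{14}x_{23}=a_3x_{13}x_{24},
$$
where $\lambda_1,\ldots,\lambda_4$ are distinct and
$$
a_1=(\lambda_4-\lambda_3)(\lambda_2-\lambda_1),\quad a_2=(\lambda_4-\lambda_1)(\lambda_3-\lambda_2),\quad a_3=a_1+a_2.
$$
Its ultra-discrete form is
\begin{equation}
\Max(\ud a_1+u_{12}+u_{34},\ \ud a_2+u_{14}+u_{23})=\ud a_3+u_{13}+u_{24}.
\label{udh}
\end{equation}
The solutions considered in \cite[Section 4]{KL} come from \cite{GK} and have the form
$$
x(n)=\det\Bigl(P\prod_{j=1}^4(I-\lambda_jS)^{n_j}\,\Omega\Bigr).
$$
Here $P=(0\ I_k)$ is $k\times m$, $\Omega$ is $m\times k$, and $S$ is an $m\times m$ matrix whose lower left $k\times(m-k)$ block has rank one. In \cite{KL} the limit is computed for one choice of these matrices, for which leading terms never tie. We can now treat the whole family.

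\begin{corollary}
Let the $\lambda_j$ and the entries of $S$ and $\Omega$ lie in an admissible field. Suppose that each $I-\lambda_jS$ is invertible and that $x\not\equiv0$, and put $N=\binom mk$. Then $u=\ud x$ is given at every lattice point by Theorem~\ref{ord}\textup{(i)}.

Suppose also that for each $j$ the eigenvalues of $I-\lambda_jS$ are real and of one fixed sign for small $\eps$. Then at all but at most $39(N-1)L^3$ points of any cube of side $L$, equation \eqref{udh} holds if and only if $\Max(\ud a_1,\ud a_2)=\ud a_3$.
\end{corollary}

\begin{proof}
By the Cauchy--Binet formula, $x$ has the form \eqref{matrix} with $A_j=\bigwedge^k(I-\lambda_jS)$. Changing the sign of $A_j$ does not change $u$, so under the second hypothesis Theorem~\ref{ord}(ii) applies. There are at most $6\cdot4(N-1)L^3$ points of the cube for which $u\neq U$ at one of the six shifted points in \eqref{udh}.

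Label each lattice point by the first of the affine functions that attains the maximum $U$ there. On a line, each label occupies an interval, so the label changes at most $N-1$ times. The set $n+\{0,1\}^4$ is connected by $15$ fixed unit edges. Hence the label is constant on it for all but at most $15(N-1)L^3$ points $n$. At the points that remain, $u$ is affine on the six shifted points. So $u_{12}+u_{34}$, $u_{14}+u_{23}$ and $u_{13}+u_{24}$ are finite and equal, and they cancel from \eqref{udh}.
\end{proof}

The second hypothesis holds for the $\lambda_j$ and $S$ used in \cite{KL}, and it places no condition on $\Omega$. The points it excludes include those where solitons are located. At those points one must use the exact formulas of the first statement.

\section{Application: Theta Functions}\label{sec:theta}

Quasi-periodic solutions of integrable difference equations are built from the infinite sums
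$$
\theta(n)=\sum_{m\in\Z^g}x_m(n),\qquad x_m(n)=\exp\frac{m\cdot z^\eps(n)-\frac12m\cdot B^\eps m}{\eps},
$$
where $z^\eps(n)=z_0^\eps+\sum_{j=1}^rn_jz_j^\eps\in\C^g$ and $B^\eps$ is a complex symmetric matrix. We assume only that the real parts of the $z_j^\eps$ converge and that the real part of $B^\eps$ tends to a positive definite matrix $B$. The imaginary parts, and so the phases of the terms, are arbitrary. Let $z(n)$ be the limit of the real part of $z^\eps(n)$, and put
$$
M_m(n)=m\cdot z(n)-\tfrac12m\cdot Bm,\qquad\Theta(n)=\Max_{m\in\Z^g}M_m(n).
$$

The tropical theta function $\Theta$ is the limit in the absence of cancellation; see \cite{IT}, and \cite{FRSS} for the non-archimedean theory. The next theorem controls the limit when cancellation does occur. Over function fields, bounds of a similar kind for local heights on abelian varieties go back to Buium and Voloch \cite{BV}. Here the exponents may be incommensurable and the dependence on $\eps$ is arbitrary.

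\begin{theorem}\label{theta}
Every sequence $\eps\to0^+$ has a subsequence for which there is a finite set $F\subset\Z^g\times[0,\infty)$ with the following property. For all $n\in\Z^r$ and $k\in\Z^g$ with $M_k(n)=\Theta(n)$, either $\ud\theta(n)=-\infty$ or
$$
\ud\theta(n)=M_{k+m}(n)-c\qquad\hbox{for some }(m,c)\in F.
$$
Moreover, $\Theta(n)-\ud\theta(n)$ is bounded on the set where it is finite.
\end{theorem}

\begin{proof}
We take limits along $\UU$. Only countably many limits are involved, so a subsequence is obtained at the end as in Step 5.

Shifting the summation index by $k$ writes $\theta(n)$ as $x_k(n)$ times the theta function with argument $z^\eps(n)-B^\eps k$. This argument is affine in $(n,k)\in\Z^{r+g}$. If $M_k(n)=\Theta(n)$, comparison with the neighbours of $k$ shows that the $a$th component of $z(n)-Bk$ is at most $B_{aa}/2$ in absolute value. After renaming $(n,k)$ as $n$, both assertions follow from this claim: \textit{if $z(n)$ is bounded on $\NN\subset\Z^r$, then on $\NN$ the finite values of $\ud\theta(n)$ are given by finitely many functions $M_m(n)-c$ with $c\geq 0$.}

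Let $\theta_R$ be the sum of the terms with $|m|\le R$. There are constants $\beta,R_0>0$ such that, for each $n\in\NN$ and all sufficiently small $\eps$, we have $|x_m(n)|\le e^{-\beta|m|^2/\eps}$ whenever $|m|>R_0$. Hence for $n\in\NN$ and $R\ge R_0$,
\begin{equation}
\ud(\theta(n)-\theta_R(n))\le-\beta R^2,\qquad M_m(n)\le-\beta R^2\quad(|m|>R).
\label{tail}
\end{equation}

Let $\xi_a(n)$ be the leading coefficient of the Hahn series of the exponential of the $a$th component of $z^\eps(n)/\eps$. Put
$$
\pi(n)=(n,\xi_1(n),\ldots,\xi_g(n))\in X=\C^r\times(\C^*)^g.
$$
In \eqref{expand}, the factor $\chi_m(n)$ is now a constant times a Laurent monomial in the $\xi_a(n)$. So $x_m(n)=t^{v_m(n)}Y_m(\pi(n))$, where $Y_m\in\C[X]((t^G))$ has valuation zero. We prove the claim for the sets $\NN_Z=\{n\in\NN\mid\pi(n)\in Z\}$ by Noetherian induction on the closed set $Z\subset X$. We may assume that $Z$ is irreducible and that $\NN_Z$ is not empty.

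Divide $\Z^g$ into classes as in Step 3. Since $M_m(n)\to-\infty$ as $|m|\to\infty$, each class $C$ has an index $m_C$ for which $v_m$ is least on $\NN_Z$. For $m\in C$ let $h_m\ge0$ be the constant value of $v_m-v_{m_C}$ there. Let $s_{C,R}\geq 0$ be the valuation of
$$
Y_{C,R}=\sum_{m\in C,\ |m|\le R}t^{h_m}Y_m\ \in\ \C[Z]((t^G)).
$$
For each $R$, only finitely many of these series are non-zero. Let $U_R(n)$ be the Max of $M_{m_C}(n)+\ell(s_{C,R})$ over the corresponding classes. Then
\begin{equation}
\ud\theta_R(n)\le U_R(n)\qquad(n\in\NN_Z).
\label{trunc}
\end{equation}
Equality holds unless one of the leading coefficients vanishes at $\pi(n)$ or two of the valuations $v_{m_C}(n)+s_{C,R}$ coincide. As in Step 3, this confines $\pi(n)$ to a proper closed subset $Z_R$ of $Z$.

If $U_R\le-\beta R^2$ on $\NN_Z$ for all $R\ge R_0$, then \eqref{tail} and \eqref{trunc} give $\ud\theta=-\infty$ on $\NN_Z$, and we are done. Otherwise there are $R_1\ge R_0$, $n_1\in\NN_Z$ and a class $C$ with
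$$
M_{m_C}(n_1)+\ell(s_{C,R_1})>-\beta R_1^2.
$$
For $m\in C$ with $|m|>R_1$, we have $M_{m_C}(n_1)+\ell(h_m)=M_m(n_1)\le-\beta R_1^2$. Therefore $h_m>s_{C,R_1}$, and so $s_{C,R}=s_{C,R_1}$ for all $R\ge R_1$. Since $M_{m_C}$ is bounded on $\NN$, the functions $U_R$ with $R\geq R_1$ have a common finite lower bound on $\NN_Z$. Choose $R\geq R_1$ so large that $-\beta R^2$ is below this bound. By \eqref{tail}, $\ud\theta=U_R$ on $\NN_Z\setminus\NN_{Z_R}$. The induction hypothesis applies to $Z_R$, and the claim follows.
\end{proof}

\section{Conclusions}

When leading terms cancel, the ultra-discrete limit is still given by a Max formula. Its arguments are the original ones lowered by constants, and each is present exactly when a number $D_k$ is non-zero. For non-oscillating exponents, the condition of \cite{KL} is the first of these tests. On a lattice the constants can be arbitrarily large, but the number of them is bounded in terms of the number of exponentials and the dimension.

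Some questions remain. The degree $d$ in Theorem~\ref{main} is optimal, but we do not know whether the number of formulas must grow like $N^{2r}$. The proof of Theorem~\ref{theta} gives no bound on the size of $F$, and it is natural to ask for one in terms of $g$ and $r$. Finally, our results concern solutions given by exponential sums or theta functions. They do not cover the general solutions of equations, such as the discrete Painlev\'e equations, for which no such representation is available.

\begin{thebibliography}{99}

\bibitem{BM} W.~D. Brownawell and D.~W. Masser, Vanishing sums in function fields, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{100} (1986), 427--434.

\bibitem{BV} A. Buium and J.~F. Voloch, Integral points of abelian varieties over function fields of characteristic zero, \textit{Math. Ann.} \textbf{297} (1993), 303--307.

\bibitem{CGKPS} A. Chattopadhyay, B. Grenet, P. Koiran, N. Portier and Y. Strozecki, Computing the multilinear factors of lacunary polynomials without heights, arXiv:1311.5694.

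\bibitem{FRSS} T. Foster, J. Rabinoff, F. Shokrieh and A. Soto, Non-Archimedean and tropical theta functions, arXiv:1705.08212.

\bibitem{FH} C. Fuchs and S. Heintze, On the growth of linear recurrences in function fields, arXiv:2006.11074.

\bibitem{FN} C. Fuchs and A. Noubissie, Quantitative growth of multi-recurrence sequences, arXiv:2510.01896.

\bibitem{GK} M. Gekhtman and A. Kasman, Tau-functions, Grassmannians and rank one conditions, \textit{J. Comput. Appl. Math.} \textbf{202} (2007), 80--87.

\bibitem{Gra} A. Granata, Analytic theory of finite asymptotic expansions in the real domain. Part II: the factorizational theory for Chebyshev asymptotic scales, arXiv:1406.4321.

\bibitem{Har} R. Hartshorne, \textit{Algebraic Geometry}, Springer, 1977.

\bibitem{IT} R. Inoue and T. Takenawa, A tropical analogue of Fay's trisecant identity and the ultra-discrete periodic Toda lattice, arXiv:0806.3318.

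\bibitem{IGRS} S. Isojima, B. Grammaticos, A. Ramani and J. Satsuma, Ultradiscretization without positivity, \textit{J. Phys. A} \textbf{39} (2006), 3663--3672.

\bibitem{Kap} I. Kaplansky, Maximal fields with valuations, \textit{Duke Math. J.} \textbf{9} (1942), 303--321.

\bibitem{KL} A. Kasman and S. Lafortune, When is negativity not a problem for the ultra-discrete limit?, arXiv:nlin/0609034.

\bibitem{Mat} S. Matsutani, $p$-adic difference-difference Lotka--Volterra equation and ultra-discrete limit, arXiv:solv-int/9906011.

\bibitem{MIMS} N. Mimura, S. Isojima, M. Murata and J. Satsuma, Singularity confinement test for ultradiscrete equations with parity variables, \textit{J. Phys. A} \textbf{42} (2009), 315206.

\bibitem{Neu} B.~H. Neumann, On ordered division rings, \textit{Trans. Amer. Math. Soc.} \textbf{66} (1949), 202--252.

\bibitem{Or1} C.~M. Ormerod, Hypergeometric solutions to ultradiscrete Painlev\'e equations, arXiv:nlin/0610048.

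\bibitem{Or2} C.~M. Ormerod, Tropical geometric interpretation of ultradiscrete singularity confinement, arXiv:0802.1959.

\bibitem{Pol} G. P\'olya, On the mean-value theorem corresponding to a given linear homogeneous differential equation, \textit{Trans. Amer. Math. Soc.} \textbf{24} (1922), 312--324.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \textit{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{Ros} M. Rosenlicht, Hardy fields, \textit{J. Math. Anal. Appl.} \textbf{93} (1983), 297--311.

\bibitem{TTMS} T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, From soliton equations to integrable cellular automata through a limiting procedure, \textit{Phys. Rev. Lett.} \textbf{76} (1996), 3247--3250.

\bibitem{Vol} J.~F. Voloch, Diagonal equations over function fields, \textit{Bol. Soc. Brasil. Mat.} \textbf{16} (1985), 29--39.

\end{thebibliography}

\end{document}
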